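\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\lead}{lead}

\title[Chow stability of base loci]{On the Chow stability of base loci of linear systems of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every K-semistable complete intersection of hypersurfaces of the same degree in projective space is Chow semistable, in any dimension and codimension. The semi-log canonical ones of general type and the klt Calabi--Yau ones are Chow stable. In the Fano case, K-polystability implies Chow polystability and K-stability implies Chow stability. The proof rests on a sharp lower bound for the Grothendieck residue of a system of forms in terms of its resultant. The theorem fails for unequal degrees.
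\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\calL$ be a $k$-dimensional linear system of hypersurfaces of degree $d\geq 2$ in $\P^n$, with $k\leq n-1$. Following Hattori and Zanardini \cite{HZ}, call $\calL$ \emph{regular} if its base locus $X$ has codimension $k+1$. Three notions of stability are then available: the GIT stability of $\calL$ as a point of a Grassmannian, the Chow stability of $X\subset\P^n$, and the K-stability of $(X,\calO_X(1))$.

The first is described in \cite{HZ}. It is also shown there, after Sano \cite{Sano}, that Chow (semi)stability of $X$ implies GIT (semi)stability of $\calL$. The converse is false (Example \ref{cubics}), and Chow stability is harder to establish. Under a one-parameter subgroup the limit of $\calL$ need not be regular, and the excess base locus adds a destabilizing term to the Chow weight which the Pl\"ucker coordinates do not record. In this paper we control that term. Put
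\[
r=n+1-d(k+1),\qquad\text{so that}\qquad \omega_X\simeq\calO_X(-r).
\]

\begin{thm}[= Theorem \ref{main}]\label{intro}
Let $X$ be the base locus of a regular linear system.
\begin{enumerate}[(i)]
\item If $r<0$ and $X$ is semi-log canonical (slc), then $X$ is Chow stable.
\item If $r=0$ and $X$ is slc (resp.\ klt of positive dimension), then $X$ is Chow semistable (resp.\ stable).
\item If $r>0$ and $X$ is a K-semistable (resp.\ K-polystable, K-stable) Fano variety, then $X$ is Chow semistable (resp.\ polystable, stable).
\end{enumerate}
\end{thm}

K-semistable varieties are slc \cite{Od13}. So, whatever the sign of $r$,
\[
X\text{ K-semistable}\ \Longrightarrow\ X\text{ Chow semistable}\ \Longrightarrow\ \calL\text{ GIT semistable}.
\]
The first implication is false for arbitrary polarized varieties, even asymptotically \cite{Od12,OSY}. It already fails for complete intersections of unequal degrees (Example \ref{unequal}).

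In terms of sums of generators, which are the objects used in \cite{HZ}, we obtain:

\begin{cor}[= Corollary \ref{generators}]
Suppose that a regular linear system has generators $H_1,\ldots,H_{k+1}$ such that $(\P^n,H_1+\ldots+H_{k+1})$ is log canonical. If $d(k+1)\geq n+1$ (resp.\ $>$), then its base locus is Chow semistable (resp.\ stable).
\end{cor}

The main ingredient is a statement in elimination theory.

\begin{thm}[= Theorem \ref{residue}]\label{introres}
Let $F=(F_1,\ldots,F_c)$ be forms of degree $d$ in $c$ variables whose coefficients are convergent Puiseux series in $t$, with resultant $\Res(F)\neq0$. Then the Grothendieck residue $\rho_F$ satisfies
\[
\min_{|\nu|=c(d-1)}\ord_t\rho_F(y^\nu)\ \leq\ -\frac{\ord_t\Res(F)}{d^{\,c-1}}.
\]
\end{thm}

The resultant is known to be a denominator for these residues \cite{CDS}, which bounds their poles from above. Theorem \ref{introres} bounds them from below. We use it as follows. A destabilizing subgroup makes a resultant small, so some residue is large. That residue is a trace, so some divisor over $X$ has small log discrepancy.

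For $k=0$, Chow stability is the usual stability of hypersurfaces, and Theorem \ref{intro} is due to Hacking \cite{Hac} and Kim--Lee \cite{KL} when $r\leq0$, and to Paul--Tian \cite{PT} when $r>0$. In higher codimension, Arezzo and Della Vedova \cite{AD} compare the Futaki invariant with the Chow weight when the equations are eigenvectors of the subgroup, in which case there is no excess term. Criteria for the stability of $\calL$ by log canonical thresholds are in \cite{HZ,Pap}. Lee's criterion for Chow stability \cite{Lee} uses the singularities of the Chow form, not those of $X$. The gap between the stability of the equations and that of the subscheme is discussed by Benoist \cite[\S4]{Ben}.

We do not settle the conjecture that all smooth Fano complete intersections other than quadrics are K-stable (see \cite{CDG}): in (iii), K-stability is a hypothesis. The ground field is $\C$.

\section{Notations and relevant background}

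Fix equations $f_1,\ldots,f_c$ for a set of generators of a regular linear system $\calL$, and write
\[
c=k+1,\qquad m=n+1-c=\dim X+1,\qquad e=c(d-1),\qquad D=d^{\,c-1}.
\]
Thus $\deg X=dD$. Let $R=\bigoplus_pR_p$ be the homogeneous coordinate ring of $X$.

We normalize one-parameter subgroups as in \cite{HZ}. A nontrivial $\lambda$ is diagonal in suitable coordinates $x_0,\ldots,x_n$, with weights $a_0\geq\ldots\geq a_n$ of sum zero. Set
\[
w_l=a_l-a_n,\qquad A_\lambda=w_0+\ldots+w_n,\qquad t^w=\mathrm{diag}(t^{w_0},\ldots,t^{w_n}).
\]
The Chow form of $X$ is the following polynomial in vectors $\xi_1,\ldots,\xi_c\in\C^{n+1}$:
\[
\Ch_X(\xi_1,\ldots,\xi_c)=\Res_y\Big(f_1\big({\textstyle\sum_j} y_j\xi_j\big),\ldots,f_c\big({\textstyle\sum_j} y_j\xi_j\big)\Big).
\]
It has degree $dD$ in each $\xi_j$. For general $\xi_j$ define
\begin{equation}\label{mu}
\omega(X,\lambda)=\ord_t\Ch_X(t^w\xi_1,\ldots,t^w\xi_c),\qquad
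\mu(X,\lambda)=\frac1m\left(\frac{cA_\lambda}{n+1}-\frac{\omega(X,\lambda)}{dD}\right).
\end{equation}
In this notation the Hilbert--Mumford criterion reads:

\begin{prop}\label{HM}
$X$ is Chow semistable (resp.\ stable) if and only if $\mu(X,\lambda)\geq0$ (resp.\ $>0$) for every nontrivial $\lambda$. A semistable $X$ is polystable if, whenever $\mu(X,\lambda)=0$, the flat limit of $t^{-w}X$ as $t\to0$ is projectively equivalent to $X$.
\end{prop}

Let $W(p)$ be the largest total $w$-weight of a monomial basis of $R_p$. Mumford's formula for the Chow weight \cite[Proposition 2.11]{Mum} states that
\begin{equation}\label{mumford}
h(\lambda):=\lim_{p\to\infty}\frac{W(p)}{p\dim R_p}=\frac1m\left(A_\lambda-\frac{\omega(X,\lambda)}{dD}\right)=\frac{A_\lambda}{n+1}+\mu(X,\lambda).
\end{equation}

\subsection{Log discrepancies and K-stability}

Let $X$ be reduced. By a \emph{valuation on $X$} we mean a valuation $u$ of the function field of one of its components which is either trivial or of the form $b\cdot\ord_E$, with $b>0$ and $E$ a prime divisor over that component. If $\gamma$ generates $\omega_X$ at the center of $u$, the log discrepancy is
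\[
A_X(u)=b\,(1+\ord_E\gamma).
\]
It is $0$ for trivial $u$. If $X$ is slc, then $A_X\geq0$, and this is the only property of slc singularities that we use. If $X$ is klt, then $A_X(u)>0$ for nontrivial $u$.

For irreducible $X$, let
\[
S(u)=\lim_{p\to\infty}\ \max\ \frac{\sum_iu(s_i)}{p\dim R_p},
\]
where the maximum is over bases $\{s_i\}$ of $R_p$, viewed as sections of $\calO_X(p)$. Fano varieties are understood to be klt.

\begin{thm}[{\cite{Fuj,Li}, \cite[Theorem 4.1]{BX}}]\label{valuative}
Let $r>0$ and let $X$ be a K-semistable Fano variety. Then $A_X(u)\geq rS(u)$ for every $u$. If equality holds for a nontrivial $u$, then $X$ is not K-stable. If moreover $X$ is K-polystable, then $u$ is a multiple of the valuation induced by a one-parameter subgroup of $\mathrm{Aut}(X)$.
\end{thm}

\subsection{Residues}

Let $F=(F_1,\ldots,F_c)$ be complex forms of degree $d$ in $y_1,\ldots,y_c$ with $\Res(F)\neq0$. The Grothendieck residue of a form $g$ of degree $e$ is
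\[
\rho_F(g)=\sum_{F(y)=b}\frac{g(y)}{\det(\partial F/\partial y)(y)},
\]
for any regular value $b\in\C^c$ of $F$. It is a rational function of the coefficients of $F$, so it is defined over every extension of $\C$. We need three standard properties; see \cite[Chapter 5]{GH} and \cite[Chapter 13]{GKZ}.

\begin{enumerate}[(R1)]
\item For $U,T\in GL_c$,
\begin{align*}
\rho_{UF}(g)&=(\det U)^{-1}\rho_F(g), & \Res(UF)&=(\det U)^{D}\Res(F),\\
\rho_{F\circ T}(g\circ T)&=(\det T)^{-1}\rho_F(g), & \Res(F\circ T)&=(\det T)^{dD}\Res(F).
\end{align*}
\item Suppose that $F_1,\ldots,F_{c-1}$ cut out $D$ distinct points of $\P^{c-1}$. Let $\Omega$ be the contraction of $dy_1\wedge\ldots\wedge dy_c$ with the Euler field. Up to a fixed sign, $\rho_F(g)$ is the sum of the iterated Poincar\'e residues of $g\Omega/(F_1\cdots F_c)$ at these points. (Take $b=(0,\ldots,0,1)$.)
\item Let $\tilde f_i(y,z)$ be forms of degree $d$ in more variables, with $\tilde f_i(y,0)=F_i(y)$. Then for general $z$,
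\[
\rho_F(g)=\sum_{y\,:\,\tilde f(y,z)=0}\frac{g(y)}{\det(\partial\tilde f/\partial y)(y,z)}.
\]
Indeed, by continuity of residues the sum extends holomorphically to $z=0$ with value $\rho_F(g)$, and it is homogeneous of degree zero.
\end{enumerate}

We also use the Ohsawa--Takegoshi--Manivel theorem, in the following form. Metrics on line bundles are written $e^{-\varphi}$, and $|\sigma|^2_\psi=|\sigma|^2e^{-\psi}$.

\begin{thm}[{\cite{Dem}, \cite[Theorem 2.1]{BP}}]\label{OT}
Let $Y$ be a projective manifold and let $Z=(\sigma=0)$ be a smooth divisor, where $\sigma$ is a section of a line bundle $E$. Let $\psi$ be a smooth metric on $E$. Let $\varphi$ be a singular metric on a line bundle $M$ which is not identically $-\infty$ on any component of $Z$. Suppose that for some $\alpha\geq1$,
\[
|\sigma|^2_\psi\leq \exp(-2\alpha),\qquad dd^c\varphi\geq0,\qquad \alpha\,dd^c\varphi\geq dd^c\psi.
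\]
Then every $g\in H^0(Z,K_Z+M)$ with $\int_Z|g|^2e^{-\varphi}<\infty$ is the residue of $G/\sigma$ for some $G\in H^0(Y,K_Y+E+M)$ with
\[
\int_Y\frac{|G|^2e^{-\varphi-\psi}}{|\sigma|^2_\psi\,(\log|\sigma|^2_\psi)^2}\leq C_0\int_Z|g|^2e^{-\varphi},
\]
where $C_0$ is a numerical constant.
\end{thm}

\section{The residue inequality}

Write $\ord$ for $\ord_t$. This section proves:

\begin{thm}\label{residue}
Let $F=(F_1,\ldots,F_c)$ be forms of degree $d$ in $y_1,\ldots,y_c$ over the field of convergent Puiseux series, with $\Res(F)\neq0$. Then
\[
\min_{|\nu|=e}\ord\rho_F(y^\nu)\leq-\frac{\ord\Res(F)}{D}.
\]
\end{thm}

For $c=1$ we have $\rho_F(y^{d-1})=1/\Res(F)$, so assume $c\geq2$. By (R1) the statement is unchanged if we multiply $F$ by a power of $t$ or by a matrix in $GL_c(\C)$. It is also unchanged if we replace $t$ by a root of $t$. Let $K$ be the field of convergent Laurent series and $\calO=\C\{t\}$. By Bertini's theorem we may assume that:
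\begin{itemize}
\item $F_1,\ldots,F_c\in\calO[y]$;
\item $V_j=(F_1=\ldots=F_j=0)\subset\P^{c-1}_K$ is smooth for $0\leq j\leq c-1$;
\item $V_{c-1}$ consists of $D$ points defined over $K$.
\end{itemize}

Order $\mathbb{N}^{c-1}$ lexicographically. For $\alpha\in\mathbb{N}^{c-1}$ write $F^\alpha=F_1^{\alpha_1}\cdots F_{c-1}^{\alpha_{c-1}}$, and let $\mathfrak a_\alpha\subset K[y]$ be the ideal generated by the $F^{\alpha'}$ with $\alpha'\geq\alpha$. A form $s\in\mathfrak a_\alpha$ of degree $pd$ equals $F^\alpha s'$ modulo the $F^{\alpha'}$ with $\alpha'>\alpha$. As $K[y]$ is free over $K[F]$, the form $s'$ is unique modulo $(F_1,\ldots,F_{c-1})$. For $P\in V_{c-1}$ we can therefore define
\[
\lead_P(s)=\big(s'/F_c^{\,p-|\alpha|}\big)(P)\in K.
\]
We say that $s$ has \emph{type} $(\alpha_1,\ldots,\alpha_{c-1},p-|\alpha|)$ if $\lead_P(s)\neq0$ for all $P$. Under products, types add and the numbers $\lead_P$ multiply.

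The first lemma produces an integral form whose type is nearly balanced and which has a large leading coefficient. The second turns such a form into a large residue. The construction is modelled on the basis type divisors of Fujita--Odaka \cite{FO} and their refinement along flags by Abban--Zhuang \cite{AZ}.

\begin{lema}\label{balanced}
For $p\gg0$ there are a form $s\in\calO[y]$ of type $(n_1,\ldots,n_c)$ and a point $P\in V_{c-1}$ such that
\[
n_i=\frac{p^c}{c!}+O(p^{c-1})\quad\text{for all }i,\qquad
\ord\lead_P(s)\leq-\frac{p^c}{c!}\cdot\frac{\ord\Res(F)}{D}+O(p^{c-1}).
\]
\end{lema}

\begin{proof}
Let $Q_p=K[y]_{pd}$. The ring $Q=\bigoplus Q_p$ is a graded free $K[F]$-module of rank $D$. Choose a basis of monomials $b_l\in Q_{p_l}$, $1\leq l\leq D$, and let $p_0=\max p_l$. Then
\[
B_p=\{F^\alpha F_c^{\,j}b_l\ :\ |\alpha|+j+p_l=p\}
\]
is a basis of $Q_p$. The subspace $\mathfrak a_\alpha\cap Q_p$ is spanned by those elements whose exponent is at least $\alpha$.

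Let $\Lambda_p=\calO[y]_{pd}$, let $\Lambda_p'\subset\Lambda_p$ be the $\calO$-span of $B_p$, and let $\ell(p)$ be the length of $\Lambda_p/\Lambda_p'$. Consider the Koszul complex of $F$ in degree $pd$, with terms $\bigwedge^jK^c\otimes Q_{p-j}$. For $p\gg0$ it is exact, and its determinant in the monomial bases is $\pm\Res(F)$ by Cayley's formula \cite[Chapter 13, \S1]{GKZ}. In the bases $B_{p-j}$ its matrices have integer entries, so its determinant is a nonzero constant. Comparing the two gives
\[
\sum_{j=0}^c(-1)^j\binom cj\ell(p-j)=\ord\Res(F)\qquad(p\gg0).
\]
Hence
\begin{equation}\label{length}
\ell(p)=\frac{p^c}{c!}\ord\Res(F)+O(p^{c-1}).
\end{equation}

Filter $\Lambda_p$ and $\Lambda_p'$ by the ideals $\mathfrak a_\alpha$. This gives $\ell(p)=\sum_{|\alpha|\leq p}\ell_\alpha$, where $\ell_\alpha$ is the length of the quotient of the $\alpha$-th graded pieces.

There is a constant $C$ such that multiplication by any monomial of degree $d$ sends $\Lambda'_p$ into $t^{-C}\Lambda'_{p+1}$ for all $p$, because it suffices to check this on the $b_l$. So $t^{Cp}\Lambda_p\subset\Lambda'_p$, and $\ell_\alpha=O(p)$ uniformly in $\alpha$. Only $O(p^{c-2})$ indices satisfy $p-p_0<|\alpha|\leq p$. Therefore
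\begin{equation}\label{interior}
\sum_{|\alpha|\leq p-p_0}\ell_\alpha=\ell(p)+O(p^{c-1}).
\end{equation}

Now let $|\alpha|\leq p-p_0$. The $\alpha$-th graded piece of $Q_p$ has dimension $D$. In the basis induced by $B_p$, the map $(\lead_P)_P$ from this piece to $K^D$ has matrix $\big((b_l/F_c^{\,p_l})(P)\big)_{l,P}$. This matrix does not depend on $\alpha$ or $p$. It is invertible, since the $b_l/F_c^{\,p_l}$ form a basis of the ring of functions on $V_{c-1}$.

Let $o_{\alpha,P}$ be the least order of $\lead_P$ on $\Lambda_p\cap\mathfrak a_\alpha$. The image of this lattice in $K^D$ is contained in $\prod_Pt^{o_{\alpha,P}}\calO$. Comparing determinants,
\[
\sum_Po_{\alpha,P}\leq-\ell_\alpha+O(1).
\]
Sum over $\alpha$ and use \eqref{interior}. For at least one of the $D$ points $P$ we get
\[
\sum_{|\alpha|\leq p-p_0}o_{\alpha,P}\leq-\frac{\ell(p)}{D}+O(p^{c-1}).
\]
For each $\alpha$ choose $s_\alpha\in\Lambda_p\cap\mathfrak a_\alpha$ with $\ord\lead_P(s_\alpha)=o_{\alpha,P}$. Adding a suitable small multiple of $F^\alpha F_c^{\,p-|\alpha|}$, we may assume that none of its leading coefficients vanishes.

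Take $s=\prod_{|\alpha|\leq p-p_0}s_\alpha$. Its type is given by $n_i=\sum\alpha_i$ for $i<c$ and $n_c=\sum(p-|\alpha|)$. Each of these sums is $p^c/c!+O(p^{c-1})$. The bound on $\lead_P(s)$ follows from \eqref{length}.
\end{proof}

\begin{lema}\label{extension}
Let $s\in\calO[y]$ have type $(n_1,\ldots,n_c)$, let $q>\max n_i$, and let $P\in V_{c-1}$. Then
\[
\min_{|\nu|=e}\ord\rho_F(y^\nu)\leq\frac{\ord\lead_P(s)}{q}.
\]
\end{lema}

\begin{proof}
Put $a=\lead_P(s)$ and $\varepsilon_i=1-n_i/q\in(0,1]$. Define
\[
s_0=s,\qquad s_j=\big(s_{j-1}/F_j^{\,n_j}\big)\big|_{V_j}\quad(1\leq j\leq c-1).
\]
By the definition of type, each quotient $s_{j-1}/F_j^{\,n_j}$ is a regular section on $V_{j-1}$. Moreover $s_j$ vanishes on no component of $V_j$, and $s_{c-1}=aF_c^{\,n_c}$ at $P$.

Specialize $t$ to a small nonzero complex number. These properties persist, and the $V_j$ become projective manifolds. Below, $C$ denotes various constants \emph{independent of $t$}.

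Let $\psi=d\log\|y\|^2+B$, a metric on $\calO(d)$. The coefficients of $F$ are bounded as $t\to0$, so we can choose $B$ independently of $t$ such that $|F_i|^2_\psi\leq\exp(-2/\varepsilon_c)$ for all $i$. On $\calO((c-j)d)|_{V_j}$ consider the metric
\[
\varphi_j=\frac1q\log|s_j|^2+(\varepsilon_{j+1}+\ldots+\varepsilon_c)\psi.
\]
By descending induction we construct sections $g_j$ of $K_{V_j}\otimes\calO((c-j)d)$ with
\begin{equation}\label{L2}
\int_{V_j}|g_j|^2e^{-\varphi_j}\leq C|a|^{-2/q}.
\end{equation}

Let $g_{c-1}$ be equal to $F_c$ at $P$ and to zero at the other points of $V_{c-1}$. Then the left side of \eqref{L2} is $|a|^{-2/q}|F_c(P)|_\psi^{2\varepsilon_c}\leq|a|^{-2/q}$.

Suppose that $g_j$ has been constructed, with $j\geq1$. On $V_{j-1}$ the metric
\[
\varphi=\frac1q\log\big|s_{j-1}/F_j^{\,n_j}\big|^2+(\varepsilon_{j+1}+\ldots+\varepsilon_c)\psi
\]
restricts to $\varphi_j$, and $dd^c\varphi\geq\varepsilon_c\,dd^c\psi\geq0$. Apply Theorem \ref{OT} with $\sigma=F_j$ and $\alpha=1/\varepsilon_c$, and let $g_{j-1}$ be the extension of $g_j$ that it provides. We have
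\[
\varphi_{j-1}=\varphi+\psi+(1-\varepsilon_j)\log|F_j|^2_\psi,
\]
and $x^{\varepsilon_j}(\log x)^2$ is bounded on $(0,1]$. So the estimate of Theorem \ref{OT} gives \eqref{L2} for $g_{j-1}$.

Finally write $g_0=g\Omega$, where $g$ is a form of degree $e$. By construction, the iterated residue of $g\Omega/(F_1\cdots F_c)$ is $1$ at $P$ and $0$ at the other points of $V_{c-1}$. Thus $|\rho_F(g)|=1$ by (R2). Since $s\in\calO[y]$, we have $\varphi_0\leq c\psi+C$. So \eqref{L2} bounds the coefficients of $g$ by $C|a|^{-1/q}$, and
\[
1\leq C\,|a(t)|^{-1/q}\max_{|\nu|=e}|\rho_F(y^\nu)(t)|.
\]
Letting $t\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{residue}]
Apply Lemma \ref{extension} to the form and the point given by Lemma \ref{balanced}, with $q=1+\max n_i$, and let $p\to\infty$.
\end{proof}

\begin{rmk}
Equality holds for $F_i=t^{b_i}y_i^d$. For $c=2$ the theorem is elementary, because the residues are the entries of the inverse of the $d\times d$ B\'ezout matrix. Applied to $F\circ\lambda(t)$, with $F$ constant and $\lambda$ a one-parameter subgroup of $SL_c$, it says that $\rho_F$ is semistable. This is Fedorchuk's theorem on associated forms \cite{Fed}, of which Theorem \ref{residue} is a quantitative version.
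\end{rmk}

\section{The stability criterion}

We now translate Theorem \ref{residue} into a bound on Chow weights. Given $\lambda$, let $\sigma_\lambda=w_{n-k}+\ldots+w_n$ be the sum of the $c$ smallest weights. Since $c\leq n$ and $\lambda$ is nontrivial,
\begin{equation}\label{sigma}
\frac{\sigma_\lambda}{c}<\frac{A_\lambda}{n+1}<w_0.
\end{equation}

\begin{lema}\label{key}
Let $X$ be reduced and let $\lambda$ be a nontrivial one-parameter subgroup. There is a finite set $\Sigma_\lambda$ of pairs $(u,\beta)$, with $u$ a valuation on $X$ and $\beta\geq0$, which has the following properties.
\begin{enumerate}[(a)]
\item For all $(u,\beta)\in\Sigma_\lambda$ and all $l$, we have $\beta+u(x_l)\geq w_l$.
\item For every rational $\theta\in[0,1]$ there is $(u,\beta)\in\Sigma_\lambda$ with
\[
\frac{\omega(X,\lambda)}{D}\leq A_\lambda+\theta(d-1)\sigma_\lambda-A_X(u)-(r+\theta e)\beta.
\]
\end{enumerate}
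\end{lema}

\begin{proof}
Put $x_l'=t^{-w_l}x_l$ and $\calR=\C[t,x_0',\ldots,x_n']\subset R[t^{\pm1}]$. Then $\calR/(t)$ is the coordinate ring of the flat limit of the cone over $X$. Let $E$ run over the components of $(t=0)$ in the normalization of $\mathrm{Spec}\,\calR$, and let $v=\ord_E/\ord_E(t)$.

Each $v$ is a valuation of $\C(\widehat X')(t)$, where $\widehat X'$ is the cone over a component $X'$ of $X$. It satisfies $v(x_l)\geq w_l$. Let $u$ be its restriction to $\C(X')$, and let $\beta=\min_lv(x_l)$, attained at $l=l_0$. Then $x_{l_0}$ generates $\calO_X(1)$ at the center of $u$, so
\begin{equation}\label{vu}
v(s)=p\beta+u(s)\qquad\text{for }s\in R_p.
\end{equation}
The valuation $v$ is invariant under scaling $x$ and under scaling $t$. Hence $u$ is trivial or divisorial, and $v$ is its monomial extension in the variables $x_{l_0}$ and $t$ (see \cite[\S4]{BHJ}). Let $\Sigma_\lambda$ be the set of these pairs $(u,\beta)$. Property (a) follows from \eqref{vu}.

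Let $z_1,\ldots,z_m$ be general $\C$-linear combinations of the $x_l'$, and let $y=(x'_{n-k},\ldots,x'_n)$. Together, $y$ and $z$ form a basis of the span of the $x_l'$. Write
\[
f_i(x)=\tilde f_i(y,z),\qquad F_i(y)=\tilde f_i(y,0),\qquad J=\det(\partial\tilde f/\partial y).
\]
These are polynomials with coefficients in $\C[t]$. The subspace $(z=0)$ is general, so
\[
\ord\Res(F)=\omega(X,\lambda).
\]

The $z_i$ form a system of parameters of $\calR/(t)$. By Nakayama's lemma, applied in each degree, $\calR\otimes_{\C[t]}\C[t]_{(t)}$ is finite over $\C[t]_{(t)}[z]$. So the valuations $v$ are exactly the extensions of $\ord_t$ from $\C(t,z)$ to the fields $\C(\widehat X')(t)$. Since $X$ is reduced, $J$ is nonzero in each of these fields. By (R3), $\rho_F(y^\nu)$ is the trace of $y^\nu/J$ from their product down to $\C(t,z)$. Consequently
\begin{equation}\label{trace}
\ord\rho_F(y^\nu)\geq\min_v\big(v(y^\nu)-v(J)\big)\qquad\text{for }|\nu|=e.
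\end{equation}

To compute $v(J)$, let $\eta$ be the residue of $dx_0\wedge\ldots\wedge dx_n/(f_1\cdots f_c)$ along the cone over $X$. It is homogeneous of degree $r$. Up to nonzero constants,
\[
\frac{t^{A_\lambda}}{J}\,dz_1\wedge\ldots\wedge dz_m\wedge\frac{dt}t\ =\ \eta\wedge\frac{dt}{t}\ =\ x_{l_0}^{\,r}\,\gamma\wedge\frac{dx_{l_0}}{x_{l_0}}\wedge\frac{dt}{t},
\]
where $\gamma$ generates $\omega_X$ on $(x_{l_0}\neq0)$. Apply $(1+\ord_E)/\ord_E(t)$ to both sides. By the Hurwitz formula, $dz\wedge dt/t$ has a simple pole along $E$, so the left side gives $A_\lambda-v(J)$. As $v$ is a monomial extension of $u$, the right side gives $r\beta+A_X(u)$. Thus
\begin{equation}\label{jac}
-v(J)=A_X(u)+r\beta-A_\lambda.
\end{equation}

Let $\langle w,\nu\rangle$ be the weight of the monomial in $x_{n-k},\ldots,x_n$ with exponent $\nu$. We have both $v(x_l')\geq0$ and $v(x_l')\geq\beta-w_l$, so $v(x'_l)\geq\theta(\beta-w_l)$. Hence
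\begin{equation}\label{theta}
v(y^\nu)+\theta\langle w,\nu\rangle\geq\theta e\beta.
\end{equation}

Now apply Theorem \ref{residue} to $G=F\circ T$, where $T=\mathrm{diag}(t^{-\theta w_{n-k}},\ldots,t^{-\theta w_n})$. By (R1),
\[
\ord\Res(G)=\omega(X,\lambda)-\theta dD\sigma_\lambda,\qquad
\rho_G(y^\nu)=t^{\theta\sigma_\lambda+\theta\langle w,\nu\rangle}\rho_F(y^\nu).
\]
So for some $\nu$,
\[
\theta\sigma_\lambda+\theta\langle w,\nu\rangle+\ord\rho_F(y^\nu)\leq-\frac{\omega(X,\lambda)}{D}+\theta d\sigma_\lambda.
\]
Substituting \eqref{trace}, \eqref{jac} and \eqref{theta} gives (b).
\end{proof}

\begin{thm}\label{main}
Let $X$ be the base locus of a regular linear system.
\begin{enumerate}[(i)]
\item If $r<0$ and $X$ is slc, then $X$ is Chow stable.
\item If $r=0$ and $X$ is slc (resp.\ klt of positive dimension), then $X$ is Chow semistable (resp.\ stable).
\item If $r>0$ and $X$ is a K-semistable (resp.\ K-polystable, K-stable) Fano variety, then $X$ is Chow semistable (resp.\ polystable, stable).
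\end{enumerate}
\end{thm}

The cases correspond to different choices of $\theta$ in Lemma \ref{key}. Since $cd=n+1-r$, we can use \eqref{mu} to rewrite its inequality as
\begin{equation}\label{master}
dm\,\mu(X,\lambda)\ \geq\ A_X(u)+r\Big(\beta-\frac{A_\lambda}{n+1}\Big)+\theta e\Big(\beta-\frac{\sigma_\lambda}{c}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a nontrivial $\lambda$ and write $\mu=\mu(X,\lambda)$. We check the conditions of Proposition \ref{HM}.

(i) Take $\theta=-r/e$, which lies in $(0,1)$ because $e+r=m>0$. The terms involving $\beta$ cancel. By \eqref{sigma},
\[
dm\,\mu\geq A_X(u)-r\Big(\frac{A_\lambda}{n+1}-\frac{\sigma_\lambda}{c}\Big)>0.
\]

(ii) Taking $\theta=0$ gives $dm\,\mu\geq A_X(u)\geq0$.

Suppose that $X$ is klt of positive dimension. Then it is irreducible and lies in no hyperplane. Choose $\theta>0$ so small that $\theta e\sigma_\lambda/c<A_X(u)$ for each of the finitely many nontrivial $u$ occurring in $\Sigma_\lambda$. For these $u$ the right side of \eqref{master} is positive. If $u$ is trivial, then $\beta\geq w_0>\sigma_\lambda/c$ by Lemma \ref{key}(a), so it is positive as well.

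(iii) Take $\theta=0$. By \eqref{mumford} and the identity $dm-r=(n+1)(d-1)$, inequality \eqref{master} becomes
\begin{equation}\label{ding}
(n+1)(d-1)\,\mu\ \geq\ \big(A_X(u)-rS(u)\big)+r\big(\beta+S(u)-h(\lambda)\big).
\end{equation}
The first bracket is nonnegative by Theorem \ref{valuative}. The second is nonnegative by Lemma \ref{key}(a), applied to a monomial basis of $R_p$ of weight $W(p)$. So $X$ is Chow semistable.

Suppose that $\mu=0$. Then both brackets vanish, and
\begin{equation}\label{equality}
\beta+S(u)=\frac{A_\lambda}{n+1}.
\end{equation}
The valuation $u$ is nontrivial, since otherwise $\beta\geq w_0$ would contradict \eqref{sigma}. By Theorem \ref{valuative}, $X$ is not K-stable. This proves the assertion on stability.

Assume in addition that $X$ is K-polystable. Then $u$ comes from a one-parameter subgroup of $\mathrm{Aut}(X)$, whose action lifts to $\calO_X(1)$. So the valuation $v$ of \eqref{vu} is the order function of a $\mathbb{Q}$-grading of $R$ which is compatible with the usual one. Let $w_0',\ldots,w_n'$ be the weights of this grading on $R_1$. After shifting and scaling they define a one-parameter subgroup $\lambda'$ of $SL_{n+1}$ which preserves $X$.

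The Chow form is semistable and is an eigenvector of $\lambda'$, so $\mu(X,\lambda')=0$. By \eqref{mumford} for $\lambda'$ and by \eqref{equality},
\[
\sum_lw_l'=(n+1)\big(\beta+S(u)\big)=\sum_lw_l.
\]
On the other hand,
\[
\sum_lw_l\leq\sum_lv(x_l)\leq\sum_lw_l',
\]
and the last inequality is strict unless the initial terms of the $x_l$ are linearly independent. Hence $v(x_l)=w_l$ for all $l$, and these initial terms generate $\mathrm{gr}_vR\simeq R$. The natural map $\calR/(t)\to\mathrm{gr}_vR$ is therefore surjective. It is an isomorphism, because both rings have the Hilbert function of $R$. So the flat limit of $X$ is projectively equivalent to $X$, and $X$ is Chow polystable.
\end{proof}

\begin{rmk}
For $r>0$, the minimum over $\Sigma_\lambda$ of $A_X(u)+r\beta-rh(\lambda)$ is Berman's Ding invariant of the normalized test configuration of $(X,-K_X)$ induced by $\lambda$ (see \cite{Ber,BHJ}). Thus \eqref{ding} shows that every Fano base locus, K-semistable or not, satisfies
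\[
(n+1)(d-1)\,\mu(X,\lambda)\geq\mathrm{Ding}(X,\lambda).
\]
\end{rmk}

We record three consequences.

\begin{cor}\label{generators}
Suppose that a regular linear system has generators $H_1,\ldots,H_{k+1}$ such that $(\P^n,H_1+\ldots+H_{k+1})$ is log canonical. If $d(k+1)\geq n+1$ (resp.\ $>$), then its base locus is Chow semistable (resp.\ stable).
\end{cor}

\begin{proof}
The base locus is slc by repeated adjunction \cite[\S4.1]{Kol}. Apply Theorem \ref{main}.
\end{proof}

In the Fano case it is enough to test hyperplanes.

\begin{cor}
Let $r>0$ and let $X$ be klt. Suppose that
\[
\Big(X,\ \frac{r}{n+1}\,(L_0+\ldots+L_n)|_X\Big)
\]
is log canonical (resp.\ klt) for all linearly independent hyperplanes $L_0,\ldots,L_n$. Then $X$ is Chow semistable (resp.\ stable).
\end{cor}

\begin{proof}
Take $L_l=(x_l=0)$. For $(u,\beta)\in\Sigma_\lambda$, Lemma \ref{key}(a) gives
\[
A_X(u)\geq\frac r{n+1}\sum_lu(x_l)\geq r\Big(\frac{A_\lambda}{n+1}-\beta\Big).
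\]
If $u$ is trivial, the second inequality is strict by \eqref{sigma}. If $u$ is nontrivial and the pair is klt, the first is strict. Now use \eqref{master} with $\theta=0$.
\end{proof}

The last consequence concerns families. It assumes nothing about the other fibers, which need not be complete intersections.

\begin{cor}
Let $\mathcal E$ be a vector bundle of rank $n+1$ on a smooth projective curve $B$. Let $\mathcal X\subset\mathrm{Proj}\,\mathrm{Sym}\,\mathcal E$ be a closed subscheme which is flat over $B$. If one fiber satisfies one of the hypotheses of Theorem \ref{main}, then
\[
\big(\calO(1)^{m}\cdot\mathcal X\big)\ \geq\ \frac{m\,d^{\,k+1}}{n+1}\,\deg\mathcal E.
\]
\end{cor}

\begin{proof}
This is the Cornalba--Harris inequality, which holds for every flat family with a Chow semistable fiber \cite{CH,Bost}.
\end{proof}

\section{Stability of pencils and nets}

\subsection{Nets of quadrics}

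Theorem \ref{main} applies without any analysis of one-parameter subgroups or classification of degenerate nets.

\begin{exe}
Let $X$ be the base locus of a regular net of quadrics in $\P^n$.
\begin{enumerate}[(i)]
\item If $n=4$ and $X$ is a nodal curve, possibly reducible, then $X$ is Chow stable.
\item If $n=5$ and $X$ is a K3 surface with du Val singularities, then $X$ is Chow stable. If $X$ is only slc, then it is Chow semistable.
\item If $n\geq6$ and $X$ is a possibly singular K\"ahler--Einstein Fano variety, then it is K-polystable \cite{Ber}, hence Chow polystable.
\end{enumerate}
\end{exe}

\subsection{Pencils of plane cubics}

The hypothesis on $X$ cannot be replaced by the GIT stability of $\calL$.

\begin{exe}\label{cubics}
Let $C$ be a smooth plane cubic with a flex as origin, and let $p\in C$ have order $9$. Some cubic meets $C$ in the divisor $9p$. Let $\mathcal P$ be the pencil that it spans with $C$.

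No member of $\mathcal P$ contains a line or a conic, because such a component would meet $C$ only at $p$, and the order of $p$ would then divide $6$. No member has a cusp at $p$, because a cuspidal branch meets a smooth one with multiplicity at most $3$. So $\mathcal P$ is GIT stable by Miranda's criterion \cite{Mir}, in the form given in \cite[\S4.1]{HZ}.

Its base cycle is $X=9p$. Taking $p=(0:0:1)$ and $w=(1,1,0)$, we find $\omega(X,\lambda)=18$ and $\mu(X,\lambda)=\frac43-2<0$. Thus $X$ is Chow unstable.
\end{exe}

\subsection{Unequal degrees}

Finally, it is essential that $X$ be cut out by a single linear system.

\begin{exe}\label{unequal}
Let $X\subset\P^6$ be defined by $x_0x_1-x_2^2$ and a general quintic. It is a Calabi--Yau fourfold with transversal $A_1$ singularities. In particular it is klt, hence K-stable \cite{Od12}.

Take $w=(1,1,1,0,0,0,0)$. The substitution $x\mapsto t^wx$ multiplies the quadric by $t^2$, and the resultant has degree $5$ in the coefficients of the quadric. So the Chow form vanishes to order at least $10$ in $t$. For a Chow semistable cycle of codimension $2$ and degree $10$, this order is at most $2\cdot10\cdot A_\lambda/7=60/7$. Hence $X$ is Chow unstable.
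\end{exe}

\end{document}
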